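\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title[Fibred knots with equal Seifert forms via branched covers]
{Fibred knots with equal Seifert forms\\ via branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Misev: in each genus $g\geq 2$,
infinitely many strongly quasipositive fibred knots share the Seifert form
of the torus knot $T(2,2g+1)$. The knots are told apart by torsion in the
first homology of a branched cover, which is read off from one linking
number of a pure braid. The proof uses no surface dynamics, hyperbolic
geometry or Floer homology.
\end{abstract}

\maketitle
\thispagestyle{empty}

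\section{Introduction and summary of results}

If the slice-ribbon conjecture holds, then distinct strongly quasipositive
fibred knots are never concordant, by a theorem of Baker \cite{Bak}. This
prediction is of particular interest for knots that the Seifert form cannot
separate. Misev showed that there are many of them.

\begin{theorem}[Misev \cite{Mis}] \label{thm1}
For each $g\geq 2$ there are infinitely many pairwise nonisotopic knots of
genus $g$ in $S^3$, each of which
\begin{enumerate}
\item is strongly quasipositive and fibred,
\item has the same Seifert form as the torus knot $T(2,2g+1)$.
\end{enumerate}
\end{theorem}

Knots with these two properties are easy to write down. The difficulty is to
show that infinitely many of them are different, and the purpose of this note
is to do so by an elementary argument. Our knots $K_n$, $n\in\N$, come from
braids $b_n$ on $m=2g+1$ strands. The closure of $b_n^m$ contains the torus
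link $T(2,4n+2)$, whose double branched cover is a lens space. This forces an
element of order $2n+1$ into the first homology of some double cover of the
$m$-fold cyclic branched cover of $K_n$. For any one knot, the torsion in
these homology groups is bounded.

Hyperbolicity plays no role in the proof, but it can be recovered afterwards.

\begin{corollary} \label{cor1}
For each $g\geq 2$, all but finitely many of the knots $K_n$ are hyperbolic.
\end{corollary}

We know of three earlier arguments that yield Theorem~\ref{thm1}. Misev
\cite{Mis} checks that certain curves fill the fibre and are in minimal
position, applies Thurston's construction of pseudo-Anosov maps, and estimates
the stretching factors with Ger\v{s}gorin's theorem. Misev and Spano \cite{MS}
use exact triangles to show that the knot Floer homology of the same knots has
unbounded rank. Baker, Futer, Purcell and Schleimer \cite{BFPS} use subsurface
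projections to obtain examples of unbounded volume. Each of these arguments
gives quantitative information that ours does not.

The construction below is not new. The idea of twisting a plumbing arc along
a nullhomologous curve comes from \cite{Mis}, where it is attributed to Baader.
We plumb the bands in a different order, which matters for our count.
Braids of the shape we use, and the rewriting of their $m$-th powers as
products of conjugates, appear in \cite{BFPS}. The linking numbers of such a
power are essentially the coefficients of Fiedler's invariant of closed braids
\cite{Fie,Mo2}. Distinguishing knots by non-cyclic covers goes back to
Reidemeister \cite{Rei}, and infinite families of fibred knots with one
Alexander polynomial go back to Morton \cite{Mo1}. What appears to be new here
is the way the knots are distinguished, by passing from a linking number to
torsion in a cover.

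\section{Fibred knots from braids}

Fix $g\geq 2$ and put $m=2g+1$. We regard the braid group $B_m$, with its
standard generators $\sigma_1,\ldots,\sigma_{2g}$, as the mapping class group
of a disc with $m$ marked points. Let $S$ be the double cover of the disc
branched at these points. It has genus $g$ and connected boundary, and it is a
regular neighbourhood of a chain of curves $a_1,\ldots,a_{2g}$. Every braid $b$
lifts to a mapping class $\tilde b$ of $S$ fixing the boundary, and $\sigma_i$
lifts to the positive Dehn twist $t_i$ along $a_i$ \cite[\S 9.4]{FM}. We use
two standard facts about open books.

\begin{enumerate}
\item[(A)] The double cover of $S^3$ branched along the closure of $b$ is the
open book $(S,\tilde b)$. One sees this by taking the cover over each disc
spanning the braid axis.
\item[(B)] Let $F\subset S^3$ be a fibre surface with monodromy $\psi$. Let
$F'$ be an oriented surface obtained by adding a $1$-handle to $F$, and let
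$a\subset F'$ be a simple closed curve running once over the handle. Then
$(F',t_a\psi)$ is an open book of $S^3$, whose page is $F$ with a positive Hopf
band plumbed on \cite{Sta}, \cite[\S 2]{Etn}. The boundary of an iterated
plumbing of positive Hopf bands is strongly quasipositive \cite{Rud}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $n\in\N=\{0,1,2,\ldots\}$, define
\[
w=(\sigma_2\sigma_3)^6,\qquad
b_n=w^n\sigma_1w^{-n}\,\sigma_2\sigma_3\cdots\sigma_{2g}.
\]
Let $K_n$ be the binding of the open book $(S,\phi_n)$, where
$\phi_n=\tilde b_n$.

\medskip
\noindent\emph{Step 1: $K_n$ is a strongly quasipositive fibred knot of genus
$g$ in $S^3$.}
With $f=\tilde w=(t_2t_3)^6$, we have
\[
\phi_n=t_{f^n(a_1)}\,t_2\cdots t_{2g}.
\]
Start from a disc and apply (B) to the curves $a_{2g},\ldots,a_2$ in turn. This
builds a neighbourhood $S'$ of $a_2\cup\dots\cup a_{2g}$, with monodromy
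$t_2\cdots t_{2g}$. One more handle gives $S$, and $a_1$ runs once over it.
So does $f^n(a_1)$, because $f$ is supported in $S'$. A last application of (B)
shows that $K_n$ bounds a plumbing of $2g$ positive Hopf bands in $S^3$, which
is a fibre surface of genus $g$. For $n=0$ this is the usual linear plumbing,
so $K_0=T(2,2g+1)$.

\medskip
\noindent\emph{Step 2: the Seifert form of $K_n$ does not depend on $n$.}
The map $t_2t_3$ acts with order six on the span of $a_2,a_3$ in $H_1(S)$, and
trivially on the complementary summand orthogonal to it under the intersection
form. Hence $f$ acts trivially on $H_1(S)$, and the matrix $M$ of $\phi_n$ on
$H_1(S)$ is independent of $n$. The Seifert matrix $A$ of the page satisfies
the usual relations $A=A^\top M$ and $A-A^\top=J$, where $J$ is the
intersection matrix of $S$. Thus $A^\top(M-I)=J$. Since $J$ is invertible, so
is $M-I$, and $A^\top=J(M-I)^{-1}$ is independent of $n$.

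\medskip
\noindent\emph{Step 3: the closure of $b_n^m$ contains $T(2,4n+2)$ as a
sublink.}
For a pure braid $p$, let $\ell_{ij}(p)$ be the linking number of the strands
$i$ and $j$, with indices taken modulo $m$. These numbers are additive in $p$,
and conjugation by a braid permutes the indices accordingly. The braid
$\delta=\sigma_1\cdots\sigma_{2g}$ shifts the indices cyclically, and
$\delta^m$ is the full twist, for which all $\ell_{ij}$ equal $1$. Write
$b_n=p\delta$, where $p=w^n(\sigma_1w\sigma_1^{-1})^{-n}$ is pure. Then
\[
b_n^m=p\cdot\delta p\delta^{-1}\cdots\delta^{m-1}p\delta^{1-m}\cdot\delta^m
\]
is pure as well, and
\[
\ell_{12}(b_n^m)=1+\sum_{i\in\Z/m}\ell_{i,i+1}(p).
\]
The braid $w$ consists of two full twists on three strands. So
$\ell_{ij}(w)=2$ if $i,j\in\{2,3,4\}$, and $\ell_{ij}(w)=0$ otherwise. The same
holds for $\sigma_1w\sigma_1^{-1}$ with the set $\{1,3,4\}$. As $m\geq 5$, the
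first set contains two pairs of cyclically consecutive indices and the second
contains only one. Therefore
\[
\ell_{12}(b_n^m)=1+4n-2n=2n+1.
\]
The first two strands of $b_n^m$ thus form the braid $\sigma_1^{4n+2}\in B_2$,
whose closure is $T(2,4n+2)$.

\medskip
\noindent\emph{Step 4: the $K_n$ represent infinitely many knot types.}
For a knot $K$, let $Y(K)$ be its $m$-fold cyclic branched cover. Let $h(K)$
be the largest order of a torsion element of $H_1(Z;\Z)$, as $Z$ ranges over
the unbranched double covers of $Y(K)$. There are finitely many such $Z$, each
with finitely generated homology, so $h(K)$ is a finite knot invariant. We
claim that
\begin{equation} \label{eq:h}
h(K_n)\geq 2n+1.
\end{equation}

The manifold $Y(K_n)$ is the open book $(S,\phi_n^m)$. By (A), it is also the
double cover of $S^3$ branched along the closure $L$ of $b_n^m$. Write
$L=L'\sqcup L''$, where $L'=T(2,4n+2)$ is given by Step~3 and $L''$ consists of
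the other $m-2$ components. Let $Z\to S^3$ be the $(\Z/2\oplus\Z/2)$-cover
branched along $L$ in which the meridians of $L'$ map to $(1,0)$ and those of
$L''$ map to $(0,1)$.

The deck transformation $(1,1)$ is not the image of a meridian, so it acts
freely. Its quotient is the double cover branched along all of $L$. Hence $Z$
is an unbranched double cover of $Y(K_n)$.

The quotient of $Z$ by $(0,1)$ is the double cover $X$ of $S^3$ branched along
$L'$ alone. This is a lens space with $H_1(X)=\Z/(4n+2)$. Choose $x\in H_1(X)$
of order $2n+1$. The branched double cover $\pi\colon Z\to X$ has a transfer
homomorphism $\tau\colon H_1(X)\to H_1(Z)$ with $\pi_*\tau=2$. (Triangulate $X$
with the branch set as a subcomplex, and send each simplex to the sum of its
two lifts, which coincide for simplices in the branch set.) The order of
$\tau(x)$ divides $2n+1$, and $\pi_*\tau(x)=2x$ has order $2n+1$. So $\tau(x)$
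has order exactly $2n+1$, which proves \eqref{eq:h}.

By \eqref{eq:h}, each knot type occurs only finitely often among the $K_n$.
A subsequence along which $h$ strictly increases is the required family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
There are finitely many torus knots of genus $g$, so by \eqref{eq:h} only
finitely many $K_n$ are torus knots. By Thurston's theorem that every knot is a
torus knot, a satellite or hyperbolic \cite{Thu}, it remains to exclude
satellites (compare \cite{BBG}). Up to sign, the symmetrised Seifert form of
$K_n$ is the root lattice $A_{2g}$. It is definite and has no nontrivial
orthogonal splitting.

Suppose that $K_n$ lies in a knotted solid torus $W$ whose boundary is
essential in the knot exterior. Since $K_n$ is fibred, its fibre $S$ can be
isotoped so that outside $W$ it consists of $k\geq 1$ parallel, coherently
oriented copies of a fibre surface $F$ for the core of $W$ \cite[\S 4]{EN}.
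The genus of $F$ is positive.

If $k\geq 2$, let $y,y'$ be the copies of a nonseparating curve of $F$ on two
of these sheets. The Seifert form takes the same value on each of the pairs
$(y,y)$, $(y,y')$, $(y',y)$ and $(y',y')$. So the nonzero class $y-y'$ has square
zero, contradicting definiteness.

If $k=1$, note that curves on $F$ are nullhomologous outside $W$, so they have
linking number zero with curves in $W$. Hence $H_1(F)$ is an orthogonal summand
of $H_1(S)$, and must be all of it. Then $S\cap W$ is an annulus joining $K_n$
to a longitude of $W$. Thus $K_n$ is a core of $W$ and $\partial W$ is boundary
parallel, again a contradiction.
\end{proof}

\section{Further properties of the knots $K_n$}

\begin{enumerate}
\item By Step~2, each $K_n$ has the signature, the Alexander module and the
periodic homological monodromy of $T(2,2g+1)$. Together with
Corollary~\ref{cor1}, this recovers \cite[Corollary~1]{Mis}.
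\item If $K_i$ and $K_j$ are distinct, for instance if $2j+1>h(K_i)$, then
$K_i\#(-K_j)$ is not a ribbon knot, by Baker's theorem \cite{Bak}.
\item The order of the factors $\sigma_2,\ldots,\sigma_{2g}$ in $b_n$ matters.
The knots of \cite{Mis} correspond to the bipartite order, in which $\delta$ is
replaced by $(\sigma_1\sigma_3\cdots)(\sigma_2\sigma_4\cdots)$. The cyclic order
of the strands is then $\ldots,5,3,1,2,4,\ldots$, so each of $\{2,3,4\}$ and
$\{1,3,4\}$ contains one consecutive pair, and the two contributions in Step~3
cancel.
\end{enumerate}

\end{document}
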